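\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tK}{\tilde K}
\begin{document}
\title{Graded-response perceptrons at high output precision:\\
saturation and a logarithmic storage law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The minimal number of errors of a graded-response perceptron with $N$ spherical couplings and $\alpha N$ Gaussian patterns is determined, at every loading, in the limit of vanishing output tolerance $\epsilon$. A second transition is found above the critical capacity. Beyond a loading $\alpha_s$, exactly $N-1$ patterns can be stored at $\epsilon=0$, and this can be done in $e^{N\Sigma+o(N)}$ ways. A small tolerance then allows $N\Sigma/\ln(1/\epsilon)$ further patterns, to leading order and however fast $\epsilon$ tends to zero. Both $\alpha_s$ and $\Sigma$ are obtained from a Parisi functional with a delta-function weight. The entropy $\Sigma$ is evaluated in closed form at large loading and at high gain.
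\end{abstract}

\section{Introduction}

A graded-response perceptron has to reproduce real numbers, so its storage properties depend on the precision demanded of its output. The loading up to which all patterns can be stored was computed in \cite{BKvM}. Above this loading, Boll\'e and Erichsen \cite{BE} applied the canonical ensemble of Gardner and Derrida (GD) \cite{GD}. They obtained replica-symmetric (RS) and one-step replica-symmetry-breaking (RSB1) approximations to the error, for a cost function that counts errors and for two softer ones.

In this paper we replace these approximations by exact results for the GD cost function at zero and at small output tolerance $\epsilon$. We find the limiting number of stored patterns per coupling at every loading $\alpha$. We prove that there is a finite saturation loading $\alpha_s$ above which the optimum at $\epsilon=0$ is exactly $N-1$. In the saturated phase we show that the optimum at tolerance $\epsilon$ is
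\[
 N-1+\frac{N\,\Sigma(\alpha)}{\ln(1/\epsilon)}
\]
to leading order in the last term, where $\Sigma(\alpha)$ is the quenched entropy of the optimal networks at $\epsilon=0$. This holds for all tolerances tending to zero, including exponentially small ones.

For the perceptron with binary output, Whyte and Sherrington \cite{WS} argued that no finite number of breaking steps is exact above capacity, and Gy\"orgyi and Reimann \cite{GR} formulated the continuous scheme. Non-convex costs have since been treated under the replicon condition \cite{V} and from the algorithmic side \cite{MZ}. The closest earlier result is the recent proof of the Parisi formula for the spherical perceptron, in \cite{OA} for bounded continuous potentials and by Fu and Sohn \cite{FS} for random Lipschitz potentials; see also \cite{CM}. We use this formula as an input. It concerns a potential that is fixed as $N\to\infty$, and a volume integral does not see a window of zero width. It therefore does not by itself give the optimum at $\epsilon=0$, resolve single patterns, or treat tolerances that shrink with $N$.

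At $\epsilon=0$ our problem is a random, norm-constrained case of the maximum feasible subsystem problem \cite{AK}. Its least-squares counterpart is solved in \cite{FT}. The exchange of entropy against precision is familiar for discrete variables, as in the binary perceptron \cite{KM} and in number partitioning \cite{BCP}. Here the couplings are continuous, and the discrete states are the points singled out by $N-1$ exactly stored patterns.

Section 2 defines the storage problem and an ensemble adapted to narrow windows. Section 3 introduces the variational formula and states the main theorem for a general input--output relation. Section 4 gives explicit results, in particular for the hyperbolic tangent and the piecewise linear relation. Section 5 sums up. All proofs are in the appendix.

\section{Canonical ensemble approach}

The inputs $\xi^1,\dots,\xi^p$, with $p=\lfloor\alpha N\rfloor$, are independent standard Gaussian vectors in $\R^N$. The outputs $\zeta^\mu$ are i.i.d.\ and independent of the inputs, and $\langle\cdot\rangle$ is the average over one output. We normalise the couplings to $|J|=1$, so that the local fields are $h^\mu=\xi^\mu\cdot J$. Given a non-decreasing input--output relation $g$ and a gain $\gamma$, pattern $\mu$ is stored with tolerance $\epsilon$ if
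\begin{equation}
 |g(\gamma h^\mu)-\zeta^\mu|\le\epsilon .
\end{equation}
Let $K_N(\epsilon)$ be the largest number of patterns stored by a single $J$. The minimum of the GD cost function is $p-K_N(\epsilon)$. We write ``w.h.p.''\ for ``with probability tending to one as $N\to\infty$''.

We assume that $g(\gamma h)=\zeta$ has almost surely a unique solution $h=b$, and that $\langle b^2\rangle<\infty$. We also assume that the window $W=\{h:|g(\gamma h)-\zeta|\le\epsilon\}$ has width roughly $\epsilon$. Precisely, for each $\rho\in(0,1)$ the inclusions
\begin{equation}\label{W}
 [b-\epsilon^{1+\rho},b+\epsilon^{1+\rho}]\subset W\subset
 [b-\epsilon^{1-\rho},b+\epsilon^{1-\rho}]
\end{equation}
fail with probability $o(1/\ln(1/\epsilon))$ as $\epsilon\to0$. Section 4.2 verifies this for the relations used in \cite{BE}.

For a set $T$ of patterns, $X_T$ is the matrix with rows $\xi^\mu$, $\mu\in T$, and $b_T$ is the vector of target fields. If $|T|\le N-1$, let $c_T$ be the point of the \emph{solution space} $\{y:X_Ty=b_T\}$ closest to the origin, and put $v(T)=1-|c_T|^2$. Then $T$ can be stored exactly if and only if $v(T)\ge0$. For a fixed $T$,
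\begin{equation}\label{chi}
 |c_T|^2\ \mbox{has the law of}\ |b_T|^2/\chi^2_{N-|T|+1},
\end{equation}
which gives the critical capacity $\alpha_c=1/(1+\langle b^2\rangle)$ of \cite{BKvM}. Almost surely $N-1$ patterns leave at most two choices of $J$, neither of which stores a further pattern. Hence $K_N(0)\le N-1$.

To describe narrow windows we give each stored pattern a fugacity $z=e^\theta$. For $0<\eta<1$ put
\begin{equation}
 \psi_\eta(h,b)=\frac1\eta\exp\Big[-\frac{(ah-b)^2}{2\eta^2}\Big],
 \qquad a=\sqrt{1-\eta^2}.
\end{equation}
With $\sigma$ the uniform probability measure on the unit sphere, define
\begin{equation}
 Z_\eta(\theta)=\int\dd\sigma(J)\prod_\mu\big[1+z\psi_\eta(h^\mu,b_\mu)\big]
 =\sum_S z^{|S|}w_\eta(S),
\end{equation}
where $w_\eta(S)=\int\dd\sigma\prod_{\mu\in S}\psi_\eta(h^\mu,b_\mu)$. This is a smoothed GD ensemble with window width $\eta$ and inverse temperature about $\theta+\ln(1/\eta)$.

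If $K=|T|\le N-3$, then $w_\eta(T)$ converges as $\eta\to0$ to $(2\pi)^{K/2}$ times the density of $X_TJ$ at $b_T$. This limit is
\begin{equation}\label{w0}
 w_0(T)=\frac{2^{K/2}\,\Gamma(N/2)}{\Gamma((N-K)/2)}\,
 \det(X_TX_T^{\top})^{-1/2}\;v(T)_+^{(N-K-2)/2}.
\end{equation}
We set $Z_0(\theta)=\sum_{|T|\le N-3}z^{|T|}w_0(T)$.

\section{Parisi theory}

An order parameter is a non-decreasing step function $x:[0,1]\to[0,1]$ that equals $1$ on some interval $[\hat q,1]$ with $\hat q<1$. Its entropic term is
\begin{equation}
 G(x)=\frac12\int_0^1\Big[\frac1{D(q)}-\frac1{1-q}\Big]\dd q,
 \qquad D(q)=\int_q^1x(q')\,\dd q'.
\end{equation}
For a potential $\phi$ put $\Phi(1,h)=\phi(h)$. On an interval $(q,q')$ where $x=x_0$, put
\begin{equation}\label{rec}
 \Phi(q,h)=\frac1{x_0}\ln\int{\rm D}t\,
 \exp\big[x_0\Phi(q',h+t\sqrt{q'-q})\big].
\end{equation}
Here ${\rm D}t$ is the standard Gaussian measure, and (\ref{rec}) is the plain average when $x_0=0$.

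We use the Parisi formula in the following form. \emph{Let $\phi_\mu$ be i.i.d.\ random functions, independent of the inputs, with a common bound and a common Lipschitz constant. Then, in expectation and in probability,}
\begin{equation}\label{parisi}
 \lim_{N\to\infty}\frac1N\ln\int\dd\sigma\,e^{\sum_\mu\phi_\mu(h^\mu)}
 =\inf_x\big\{\alpha\langle\Phi(0,0)\rangle+G(x)\big\}.
\end{equation}
For non-random $\phi$ this is the main theorem of \cite{OA}, whose normalisation we follow. The case of random $\phi$ is due to \cite{FS}; we quote its hypotheses from the account in \cite[Section 1.2]{CM}. When $|b|$ is constant, \cite{OA} suffices for all our results, by the symmetry $(\xi,b)\to(-\xi,-b)$. Restricting the infimum to our step functions is harmless: approximating $x$ from above does not increase $G$, and $\Phi(0,0)$ is continuous in $x$ for the $L^1$ norm.

We now take for $e^\phi$ the singular weight $1+z\sqrt{2\pi}\,\delta(h-b)$. This means that the recursion (\ref{rec}) is started from
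\begin{equation}\label{term}
 \Phi(\hat q,h)=\ln\Big[1+\frac{z}{\sqrt{1-\hat q}}
 \exp\Big(-\frac{(h-b)^2}{2(1-\hat q)}\Big)\Big].
\end{equation}
With this choice, define
\begin{equation}\label{P}
 P(\theta)=\inf_x\big\{\alpha\langle\Phi(0,0)\rangle+G(x)\big\}.
\end{equation}
The function $P$ turns out to be convex, and its behaviour at large $\theta$ contains all the information we need. Put
\begin{equation}\label{defs}
 k(\alpha)=\lim_{\theta\to\infty}\frac{P(\theta)}\theta,\qquad
 \Sigma(\alpha)=\inf_\theta\,[P(\theta)-\theta],\qquad
 \alpha_s=\inf\{\alpha:k(\alpha)=1\}.
\end{equation}

\begin{theorem}
We have $k(\alpha)\le1$ and $\alpha_s<\infty$. On $(\alpha_s,\infty)$ the function $\Sigma$ is positive, concave and strictly increasing. Moreover:
\begin{enumerate}
\item[(a)] For every $\alpha>0$ and every sequence $0\le\epsilon_N\to0$, we have $K_N(\epsilon_N)/N\to k(\alpha)$ in probability.
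\item[(b)] If $\alpha>\alpha_s$, then $K_N(0)=N-1$ w.h.p. The number ${\cal N}_N$ of sets of $N-1$ patterns that can be stored exactly satisfies $N^{-1}\ln{\cal N}_N\to\Sigma(\alpha)$ in probability.
\item[(c)] If $\alpha>\alpha_s$, $\delta>0$ and $0<\epsilon_N\to0$, then w.h.p.
\begin{equation}\label{law}
 \Big\lfloor\frac{N(\Sigma(\alpha)-\delta)}{\ln(1/\epsilon_N)}\Big\rfloor
 \le K_N(\epsilon_N)-(N-1)\le
 \frac{N(\Sigma(\alpha)+\delta)}{\ln(1/\epsilon_N)} .
\end{equation}
\end{enumerate}
\end{theorem}

The sequence $\epsilon_N$ may decrease arbitrarily slowly. Part (c) therefore includes the limit $N\to\infty$ followed by $\epsilon\to0$, in which the minimal fraction of errors is
\begin{equation}\label{frac}
 1-\frac1\alpha-\frac{\Sigma(\alpha)+o(1)}{\alpha\ln(1/\epsilon)} .
\end{equation}
At the other extreme, take $\epsilon_N=e^{-cN}$ with $\Sigma(\alpha)/c$ not an integer. Then w.h.p.\ $K_N(\epsilon_N)$ equals $N-1+\lfloor\Sigma(\alpha)/c\rfloor$ exactly.

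The picture behind (\ref{law}) is that there are $e^{N\Sigma}$ optimal networks at zero tolerance, and each further pattern is accepted by a fraction of order $\epsilon$ of them. The proof has to show that these networks are spread out enough for this count to be attained, and that no other network does better.

\section{Results for specific regimes}

\subsection{Large loading and high gain}

Define $H(\alpha)=\alpha\ln\alpha-(\alpha-1)\ln(\alpha-1)$ for $\alpha>1$, and
\begin{equation}
 m=\langle e^{-b^2/2}\rangle,\qquad
 m_2=\frac{\langle b^2e^{-b^2/2}\rangle}{m},\qquad
 \alpha_1=\frac{4\sqrt{1+m_2}}m .
\end{equation}

\begin{theorem}
\begin{enumerate}
\item[(a)] For $\alpha>1$ we have $\Sigma(\alpha)\le H(\alpha)+\ln m\le\ln(e\alpha m)$. For $\alpha>\alpha_1$, with $\kappa=\sqrt{\alpha_1/\alpha}$,
\begin{equation}\label{lower}
 \Sigma(\alpha)\ge\ln(e\alpha m)+\ln(1-\kappa)-\kappa .
\end{equation}
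Consequently $\max\{1,1/(em)\}\le\alpha_s\le\alpha_1$, and
\[
 \Sigma(\alpha)=\ln(e\alpha m)+O(\alpha^{-1/2})\qquad(\alpha\to\infty).
\]
\item[(b)] Let $\gamma\to\infty$ with $g$ and the output distribution fixed. Then $\alpha_s\to1$, and $\Sigma(\alpha)\to H(\alpha)$ for every $\alpha>1$.
\end{enumerate}
\end{theorem}

Since $\alpha_c<1\le\alpha_s$ unless $b\equiv0$, the two transitions are distinct. Theorem 1(a) also fixes the capacity when a fraction $f$ of errors is allowed and $\epsilon\to0$. For $f>1-1/\alpha_s$ this capacity is exactly $1/(1-f)$.

The RS solution misses the saturation altogether. At $\epsilon=0$, the equations in the appendix of \cite{BE} reduce to
\begin{equation}
 \frac1\alpha=\Big\langle\int_{|t-b|<u}{\rm D}t\,(t-b)^2\Big\rangle,\qquad
 k_{RS}=\alpha\Big\langle\int_{|t-b|<u}{\rm D}t\Big\rangle ,
\end{equation}
where the first equation determines $u$. For large $\alpha$ one has $u\propto\alpha^{-1/3}$ and $k_{RS}\sim3/u^2$. Thus $k_{RS}$ grows like $\alpha^{2/3}$, while the true value is $1$.

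\subsection{Hyperbolic tangent and piecewise linear input--output relations}

Let $g=\tanh$, or let $g(y)=y$ for $|y|<1$ and $g(y)={\rm sign}\,y$ otherwise. Suppose that the outputs lie in a compact subset of $(-1,1)$, or have a bounded density on $(-1,1)$. The first inclusion in (\ref{W}) holds for small $\epsilon$ because $g$ is Lipschitz. If $|\zeta|\le1-\epsilon^{\rho/2}$, then $W$ lies within $2\epsilon^{1-\rho/2}/\gamma$ of $b$, which gives the second. The remaining outputs have probability $O(\epsilon^{\rho/2})$. Hence both theorems apply.

For outputs uniform on $(-1,1)$, the two relations give respectively
\begin{equation}
 m=\gamma\int_0^\infty\frac{e^{-b^2/2}}{\cosh^2(\gamma b)}\,\dd b
 \qquad\mbox{and}\qquad
 m=\gamma\int_0^{1/\gamma}e^{-b^2/2}\,\dd b .
\end{equation}
In both cases the density of $b$ is non-increasing in $|b|$, so that $m_2\le1$. At every gain, therefore,
\begin{equation}
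 \frac1{em}\le\alpha_s\le\frac{4\sqrt2}m .
\end{equation}
As $\gamma\to0$ we have $m\sim\gamma\sqrt{\pi/2}$. The saturation loading then grows like $1/\gamma$, whereas $\alpha_c$ vanishes like $\gamma^2$. As $\gamma\to\infty$ both tend to $1$.

\section{Concluding remarks}

We have solved the storage problem of the graded-response perceptron with the GD cost function in the limit of high output precision. Below $\alpha_c$ all patterns are stored. Between $\alpha_c$ and $\alpha_s$ the number of stored patterns per coupling is the asymptotic slope $k(\alpha)<1$ of $P$. Above $\alpha_s$ it equals one, and the intercept $\Sigma$ of the asymptote is both the entropy of the optimal networks and the coefficient of the gain from a small tolerance. This gain vanishes only logarithmically, so the exact mapping task is a singular limit.

The results concern Gaussian inputs and the GD cost function, and the linear and quadratic costs of \cite{BE} are not treated here. We have not determined the minimising order parameter in (\ref{P}), nor the behaviour of $k$ and $\Sigma$ at $\alpha_s$. The proof of (\ref{law}) follows exponentially many networks at once and gives no efficient learning rule.

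\appendix
\numberwithin{equation}{section}
\section{Theory for narrow windows}

Let $\tK_N(t)$ be the largest number of patterns with $|h^\mu-b_\mu|\le t$ for a single $J$, so that $\tK_N(0)=K_N(0)$. We first prove Theorem 1 for $\tK_N$, and return to $K_N$ in Section A.8.

Throughout, $\tau>0$ is a small constant, and $\omega$ denotes a positive quantity that tends to zero with $\tau$. It may change from line to line, but it does not depend on $N$ or $\eta$. For instance, there are at most $e^{\omega N}$ sets of at most $7\tau N$ patterns. We write $X$ for the full input matrix and $L=2+\sqrt\alpha$. The volume of the unit ball in $\R^N$ is $V_N=(2\pi e/N)^{N/2}e^{o(N)}$.

\subsection{Gaussian matrices}

\begin{lemma}
Fix $\tau,t'>0$. There is $t=t(\tau,\alpha)>0$ such that w.h.p.\ the following hold for all sets $S$ simultaneously.
\begin{enumerate}
\item[(i)] $\|X\|\le L\sqrt N$.
\item[(ii)] If $|S|\le N$, at most $\tau N$ of the $|S|$ singular values of $X_S$ are below $\tau\sqrt N$.
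\item[(iii)] If $\big||S|-N\big|\le7\tau N$, then $\ln\det(X_S^\top X_S/N+\tau)\le-(1-\omega)N$.
\item[(iv)] If $|S|\le N$, then $\ln\det(X_SX_S^\top/N+t')\ge-(1+\tau)N$.
\item[(v)] If $|S|\ge(1+\tau)N$ and $1/2\le|y|\le1$, then $|X_Sy-b_S|>t\sqrt N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is standard. For (ii)--(iv) we use the concentration argument of \cite{GZ}. If $f$ is Lipschitz, the sum $\sum_if(s_i/\sqrt N)$ over the singular values of $X_S$ is a function of the entries with the same Lipschitz constant. A deviation of order $N$ from its mean therefore has probability $e^{-cN^2}$, which allows a union bound over the $2^p$ sets. It remains to bound the means.

For a square matrix, the rescaled singular values have limiting density $\pi^{-1}\sqrt{4-s^2}$ on $[0,2]$, under which $\ln s^2$ has mean $-1$. For (ii), take $f$ non-increasing, equal to $1$ on $[0,\tau]$ and to $0$ beyond $3\tau/2$. Its limiting mean is at most $3\tau/\pi<\tau$, and by interlacing the sum does not increase when rows are deleted. For (iii), deleting a row decreases the determinant, and adding one increases its expected logarithm by at most $\ln(1+1/\tau)$. For (iv), the determinant at $t'=0$ is a product of variables $\chi^2_{N-j}/N$ with $0\le j<|S|$. Its expected logarithm is at least $-N-O(\ln N)$.

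For (v) we may take $|S|=K=\lceil(1+\tau)N\rceil$. The shell $1/2\le|y|\le1$ contains a $t$-net of at most $(3/t)^N$ points. On the event (i), a violation gives a net point with $|X_Sy-b_S|\le(1+L)t\sqrt N$. The density of $X_Sy$ is at most $1$, so for given $S$ and $y$ this has probability at most $(5(1+L)t)^K$. The union bound tends to zero for small $t$.
\end{proof}

\subsection{The function $P$}

Let $P_\eta(\theta)$ be the limit of $N^{-1}\ln Z_\eta(\theta)$. It is given by (\ref{parisi}) with $\phi=\ln(1+z\psi_\eta)$, and it is convex and non-negative.

\begin{lemma}
\begin{enumerate}
\item[(i)] $P_\eta\ge P$, and $P_\eta\to P$ pointwise as $\eta\to0$. In particular $P$ is convex and non-negative.
\item[(ii)] $P_\eta$ is differentiable in $\theta$.
\item[(iii)] If $0\le\eta_N\to0$ and $\delta>0$, then $\ln Z_{\eta_N}(\theta)\le N(P(\theta)+\delta)$ w.h.p. Also $\limsup N^{-1}\E\ln Z_0(\theta)\le P(\theta)$.
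\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $x$, put $\tilde x(q)=x(q/a^2)$ for $q<a^2$, and $\tilde x(q)=1$ otherwise. For the potential $\ln(1+z\psi_\eta)$, the value $\Phi(\hat q,h)$ equals (\ref{term}) evaluated at $(a^2\hat q,ah)$. By scaling, its $\Phi(0,0)$ for $x$ equals the singular $\Phi(0,0)$ for $\tilde x$. With $s=\eta^2/a^2$,
\[
 G(\tilde x)=\frac12\int_0^1\frac{1-q-D(q)}{(D(q)+s)(1-q+s)}\,\dd q\le G(x).
\]
Hence $P_\eta\ge P$. For fixed $x$, the functions $\Phi(\hat q,\cdot)$ converge boundedly to (\ref{term}) as $\eta\to0$. Thus $\limsup P_\eta\le P$.

(ii) We follow the idea of \cite{Pa}, and let primes denote $\theta$-derivatives. The potential satisfies $\phi''+\phi'^2\le1$. If $Y=x_0^{-1}\ln\E e^{x_0U}$ with $x_0\in[0,1]$, and $[\cdot]$ is the average tilted by $e^{x_0U}$, then
\[
 Y''+Y'^2=[U'']+x_0[U'^2]+(1-x_0)[U']^2\le[U''+U'^2].
\]
So $\Phi(0,0)''\le1$ for every $x$, and $P_\eta-\alpha\theta^2/2$ is an infimum of concave functions. A convex function with this property is differentiable.

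(iii) Fix $\eta$ and let $0<\eta'<\eta$. Write each input as $\xi=a''\bar\xi+\sqrt{1-a''^2}\,\hat\xi$, with independent standard Gaussian parts and $a''=\sqrt{(1-\eta^2)/(1-\eta'^2)}$. Averaging $\psi_{\eta'}(\xi\cdot J,b)$ over $\hat\xi$ gives $\psi_\eta(\bar\xi\cdot J,b)$ for every unit vector $J$. So the conditional mean of $Z_{\eta'}$ is a copy of $Z_\eta$. By the inequalities of Jensen and Markov, $\E\ln Z_{\eta'}\le\E\ln Z_\eta$ and
\[
 \Pr\big(\ln Z_{\eta'}>N(P_\eta+\delta/2)\big)\le
 \Pr\big(\ln Z_\eta>N(P_\eta+\delta/4)\big)+e^{-N\delta/4}.
\]
The right side tends to zero and does not depend on $\eta'$. Since $1\le Z_0\le\liminf_{\eta'\to0}Z_{\eta'}$, Fatou's lemma extends both bounds to $\eta'=0$. Now take $\eta$ small and use (i).
\end{proof}

\subsection{From approximate to exact storage}

Call $T$ \emph{regular} if $|T|\le N-3$ and $v(T)\ge\tau^6$. A regular set can be stored exactly. We use the following case of the restricted invertibility theorem of Spielman and Srivastava \cite[Theorem 2]{SS}. If $u_1,\dots,u_K\in\R^{K'}$ satisfy $\sum_iu_iu_i^\top=I$, then some $\lfloor(1-\tau)^2K'\rfloor$ of them have a Gram matrix with smallest eigenvalue at least $\tau^2K'/K$.

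\begin{lemma}
For small $\tau$, w.h.p.\ the following holds. If $|S|\le N$, $|y|\le1$ and $|X_Sy-b_S|\le\tau^8\sqrt N$, then $S$ contains a regular set $T$ with $|T|\ge|S|-5\tau N$.
\end{lemma}

\begin{proof}
We may assume $K=|S|>5\tau N$, since the empty set is regular. Let the columns of $U$ be the left singular vectors of $X_S$ with singular value at least $\tau\sqrt N$. By Lemma 1(ii) there are $K'\ge K-\tau N\ge K/2$ of them, and $X_SX_S^\top\ge\tau^2N\,UU^\top$. Applying the quoted theorem to the rows of $U$ gives $T_1\subset S$ with $|T_1|\ge K-3\tau N-1$, such that $A=X_{T_1}$ satisfies
\[
 AA^\top\ge\tau^4N/2 .
\]
The minimal-norm solution $c$ of $Ac=b_{T_1}$ therefore has $|c|\le1+\sqrt2\,\tau^6$.

We now delete a few more patterns to shorten $c$. Write $c=A^\top\lambda$. Let $R$ consist of the $\lceil\tau|T_1|\rceil$ indices with the largest $|\lambda_\mu|$, and let $\lambda_R$ be $\lambda$ set to zero outside $R$. Then $|\lambda_R|^2\ge\tau|\lambda|^2\ge\tau|c|^2/(L^2N)$. Put $T=T_1\setminus R$ and $u=A^\top(AA^\top)^{-1}\lambda_R$. We have
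\[
 X_Tu=0,\qquad c\cdot u=|\lambda_R|^2,\qquad |u|^2\le2|\lambda_R|^2/(\tau^4N).
\]
Minimising the norm along $c+\R u$ gives $|c_T|^2\le|c|^2(1-\tau^5/(2L^2))$. This is at most $1-\tau^6$ when $\tau\le1/(8L^2)$. Finally $K-5\tau N\le|T|\le(1-\tau)N$.
\end{proof}

\subsection{Weights of the sets}

The next lemma shows that, for sets of about $N$ patterns, the weights $w_\eta$ simply count.

\begin{lemma}
For small $\tau$, each of the following holds w.h.p.
\begin{enumerate}
\item[(i)] Every regular $T$ has $w_0(T)\ge e^{-C_\tau N}$, with $C_\tau$ a constant. If also $|T|\ge(1-7\tau)N$, then $w_0(T)\ge e^{-\omega N}$.
\item[(ii)] Let $\eta>0$ be fixed and small enough, depending on $\tau$. Every $S$ with $(1-2\tau)N\le|S|\le N$ has $w_\eta(S)\le e^{\omega N}$.
\item[(iii)] Let $0<\epsilon_N\to0$, $\eta=\epsilon_N/\tau$ and $1\le j\le\tau N$. If $\tK_N(\epsilon_N)\ge N-1+j$, then some $S$ of size $N-1+j$ has $w_\eta(S)\ge\eta^{-j}e^{-\omega N}$.
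\end{enumerate}
\end{lemma}

\begin{proof}
Write $K$ for the size of the set.

(i) By Stirling's formula, the prefactor in (\ref{w0}) is
\[
 N^{K/2}\exp\Big[\frac N2\int_0^{K/N}\ln(1-u)\,\dd u+O(\ln N)\Big],
\]
and the integral is at least $-1$. Hence
\[
 w_0(T)\ge e^{-N/2-O(\ln N)}\det(X_TX_T^\top/N)^{-1/2}\,\tau^{3(N-K)} .
\]
The determinant is at most $L^{2N}$, which gives the first claim. It is also at most $\tau^{-(N-K)}\det(X_T^\top X_T/N+\tau)$, so Lemma 1(iii) gives the second.

(ii) Let $F(y)=\exp(-|aX_Sy-b_S|^2/2\eta^2)$. W.h.p.\ $\|X\|$ and the norm of the vector of all targets are $O(\sqrt N)$. Then $F$ changes by a factor at most $2$ along any radial segment $1-N^{-2}\le|y|\le1$. This shell has volume at least $V_N/(2N)$. Consequently
\begin{align*}
 w_\eta(S)&\le\frac{4N\eta^{-K}}{V_N}\int_{\R^N}F(y)\,e^{\tau N(1-|y|^2)/2}\,\dd y\\
 &\le e^{-(1-\tau)N/2+o(N)}\,\tau^{-(N-K)/2}
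 \det\big(a^2X_SX_S^\top/N+\tau\eta^2\big)^{-1/2}.
\end{align*}
Take $\eta$ so small that $a\ge e^{-\tau}$, and apply Lemma 1(iv) with $t'=\tau\eta^2/a^2$.

(iii) Let $J$ store a set $S$ of size $K=N-1+j$, so that $|X_SJ-b_S|\le\tau\eta\sqrt{2N}$. Consider the ellipsoid
\[
 {\cal E}=\{u\perp J:\ u^\top(X_S^\top X_S/N+\tau)u\le\eta^2\}
\]
and the unit vectors $J'=\sqrt{1-|u|^2}\,J+u$ with $u\in{\cal E}$. Since $|u|^2\le\eta^2/\tau$ and $\eta\to0$,
\[
 \frac{|aX_SJ'-b_S|}{\sqrt N}\le\eta+\sqrt2\,\tau\eta+(\eta^2+\eta^2/\tau)L
 \le(1+2\tau)\eta .
\]
These vectors have $\sigma$-measure at least ${\rm vol}({\cal E})/(NV_N)$. By interlacing, restricting the quadratic form to $J^\perp$ multiplies its determinant by at most $1/\tau$. So by Lemma 1(iii) the measure is at least $\eta^{N-1}e^{(1-\omega)N/2}$. On these vectors the integrand of $w_\eta(S)$ is at least $\eta^{-K}e^{-(1+2\tau)^2N/2}$. Multiplying the two bounds proves the claim.
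\end{proof}

\subsection{The stored fraction}

The choice $x\equiv1$ gives
\begin{equation}\label{ann}
 P(\theta)\le\alpha\big\langle\ln(1+ze^{-b^2/2})\big\rangle\le\alpha\ln(1+zm).
\end{equation}
So the limit $k(\alpha)$ exists by convexity, and $k(\alpha)\le\alpha$.

\begin{lemma}
Let $0<k'<k(\alpha)$ and $s=\inf_\theta[P(\theta)-k'\theta]$, and fix $t,\delta>0$. For every small enough $\eta$, w.h.p.\ there is a family of sets $S$ with the following properties.
\begin{itemize}
\item The weights $w_\eta(S)$ sum to at least $e^{N(s-\delta)}$.
\item Each $S$ satisfies $\big||S|-k'N\big|\le\delta N$.
\item Each $S$ admits a $y$ with $1/2\le|y|\le1$ and $|X_Sy-b_S|\le t\sqrt N$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $P_\eta\ge P\ge0$ and $0<k'<k(\alpha)$, the number $s$ is finite, and $P_\eta(\theta)-k'\theta$ has a minimiser $\theta_*$. The minimum is at least $s$, and $P_\eta'(\theta_*)=k'$ by Lemma 2(ii). Choose $0<\delta'\le\delta$ with $\delta'|\theta_*|\le\delta/4$.

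For $u>0$, the sets with $|S|>(k'+\delta')N$ contribute at most $e^{-u(k'+\delta')N}Z_\eta(\theta_*+u)$ to $Z_\eta(\theta_*)$. For small $u$, this is w.h.p.\ exponentially smaller than $Z_\eta(\theta_*)$. The same argument with $u<0$ disposes of the sets with $|S|<(k'-\delta')N$. The remaining sets thus have total weight at least $e^{N(s-\delta/2)}$.

Discard those with $w_\eta(S)<e^{-CN}$, where $C=\alpha+|s|+\delta+1$. The loss is negligible, as there are only $2^p$ sets. For each set that is kept, the integrand of $w_\eta(S)$ is at least $e^{-CN}$ at some $J$. Then $y=aJ$ satisfies
\[
 |X_Sy-b_S|^2\le2\eta^2N\big(C+\alpha\ln(1/\eta)\big).
\]
As $C$ does not depend on $\eta$, this is at most $t^2N$ for small $\eta$.
\end{proof}

If $k(\alpha)>1$, Lemma 5 with $1<k'<k(\alpha)$ contradicts Lemma 1(v). Hence $k(\alpha)\le1$. In particular $P(\theta)-\theta$ is non-increasing, with limit $\Sigma(\alpha)$.

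\begin{proof}[Proof of Theorem 1(a) for $\tK_N$]
For $0<k'<k(\alpha)$, Lemmas 5 and 3 give w.h.p.\ a regular set of size at least $(k'-6\tau)N$. This proves the lower bound.

If $k(\alpha)=1$, the upper bound follows from Lemma 1(v). Otherwise let $k(\alpha)<k'<1$, and suppose that $\tK_N(\epsilon_N)\ge k'N$ with probability not tending to zero. On this event, Lemma 3 applied to $\lfloor k'N\rfloor$ of the stored patterns gives a regular set of size at least $(k'-6\tau)N$. Lemmas 4(i) and 2(iii) then give $P(\theta)\ge(k'-6\tau)\theta-C_\tau$ for all $\theta\ge0$. For small $\tau$ this contradicts the definition of $k(\alpha)$.
\end{proof}

\begin{lemma}
If $k(\alpha)=1$, then $0\le\Sigma(\alpha)<\infty$. Moreover, w.h.p.\ there are at least $e^{N(\Sigma(\alpha)-\omega)}$ regular sets of size at least $(1-7\tau)N$.
\end{lemma}

\begin{proof}
By the result just proved and Lemma 3, w.h.p.\ there is at least one such set. Lemmas 4(i) and 2(iii) give $P(\theta)\ge(1-7\tau)\theta-\omega$ for $\theta\ge0$. Letting $\tau\to0$ shows that $\Sigma\ge0$. Also $\Sigma\le P(0)$.

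Apply Lemma 5 with $k'=1-\tau$, $\delta=\tau$ and $t=\tau^8$. Since
\[
 P(\theta)-k'\theta=k'[P(\theta)-\theta]+\tau P(\theta),
\]
we have $s\ge(1-\tau)\Sigma$. By Lemma 4(ii) the family has at least $e^{N(\Sigma-\omega)}$ members. Each contains a regular set of size at least $(1-7\tau)N$, by Lemma 3. A given regular set arises from at most $e^{\omega N}$ members.
\end{proof}

\subsection{Large loading}

\begin{proof}[Proof of Theorem 2(a)]
Subtracting $\theta$ in (\ref{ann}) and taking $zm=1/(\alpha-1)$ gives $\Sigma\le H(\alpha)+\ln m$. Moreover $H(\alpha)\le\ln(e\alpha)$.

For the lower bound, fix $0<\kappa<1$ and $u>0$ such that
\begin{equation}\label{budget}
 \frac1{mu}+\frac{\alpha_1}\kappa<\alpha .
\end{equation}
We build a random set $T$, starting from the empty set and inspecting the patterns one at a time. We stop accepting patterns when $|T|=\lfloor(1-\tau)N\rfloor$. At a given stage, let $n=N-|T|$ and $v=v(T)$, and let $\Pi$ be the projection onto $\ker X_T$.

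For the next pattern $\mu$, with data $(\xi,b)$, put $\varrho=w_0(T\cup\{\mu\})/w_0(T)$. This is $\sqrt{2\pi}$ times the density of $\xi\cdot J$ at $b$, when $J$ is uniform on the unit vectors that store $T$. Hence the mean of $\varrho$ over $(\xi,b)$ is $m$. A coordinate of a uniform unit vector in $\R^n$ has density at most $\sqrt{n/2\pi}$, so $\varrho\le\sqrt{n/v}\,/|\Pi\xi|$. We accept the pattern with probability
\[
 f=\min\{u,\kappa\sqrt v/2\}\;\varrho\;{\bf 1}\{|\Pi\xi|^2\ge n/4\}\le\kappa .
\]

\emph{The target size is reached.} Ignore the indicator for the moment. An accepted pattern then has density $\varrho/m$ with respect to the original law, so the first $K$ accepted patterns have density $w_0(T)/m^K$. This is a planted law. A unit vector $J$ is drawn uniformly, the $b_\mu$ are drawn independently from the law of $b$ tilted by $e^{-b^2/2}$, and $\xi^\mu$ is $b_\mu J$ plus a standard Gaussian vector in $J^\perp$.

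At each step of this chain, the indicator vanishes with conditional probability at most $\Pr(\chi^2_{n-1}<n/4)\le e^{-c\tau N}$. Restoring it therefore changes the law of the accepted sequence by $o(1)$ in total variation. It changes the acceptance rates by factors $1-o(1)$.

Under the planted law, $v$ is the squared distance from $J$ to the row space of $X_T$. Let $B$ be the $K\times(N-1)$ Gaussian matrix of components orthogonal to $J$. Then
\[
 v=\min_\lambda\big[(1-\lambda\cdot b_T)^2+|B^\top\lambda|^2\big]
 =\frac1{1+b_T^\top(BB^\top)^{-1}b_T},
\]
and the quadratic form has the law of $|b_T|^2/\chi^2_{N-K}$. So for $K/N\to r$,
\[
 v\to\frac{1-r}{1-r+rm_2}\ge\frac{1-r}{1+m_2}
\]
in probability. The convergence is uniform for $r\le1-\tau$, because $v$ is monotone in $K$.

Given the accepted sequence, the waiting times are independent geometric variables with means $(1+o(1))/(m\min\{u,\kappa\sqrt v/2\})$. W.h.p.\ these means are bounded, and the waiting times sum to at most
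\[
 N\Big[\frac1{mu}+\frac{2\sqrt{1+m_2}}{m\kappa}\int_0^1\frac{\dd r}{\sqrt{1-r}}+o(1)\Big]
 =N\Big[\frac1{mu}+\frac{\alpha_1}\kappa+o(1)\Big].
\]
By (\ref{budget}), the $p$ patterns suffice w.h.p. Hence $\E|T|/N\to1-\tau$.

\emph{The entropy of the procedure.} Given all the patterns, let $Q(T)$ be the probability that the procedure outputs $T$. It is a product of factors $f$ and $1-f$, while $w_0(T)$ is the product of the accepted values of $\varrho$. Jensen's inequality gives $\ln Z_0\ge\sum_TQ(T)\ln[z^{|T|}w_0(T)/Q(T)]$. Therefore
\begin{align*}
 \E\ln Z_0&\ge\sum_\mu\E\big[f_\mu\ln(z\varrho_\mu/f_\mu)-(1-f_\mu)\ln(1-f_\mu)\big]\\
 &\ge(\theta-\ln u+1-\kappa)\,\E|T| .
\end{align*}
Here we used $f\le u\varrho$, the bound $-(1-f)\ln(1-f)\ge(1-\kappa)f$, and $\sum_\mu\E f_\mu=\E|T|$.

By Lemma 2(iii), after letting $\tau\to0$, we obtain $P(\theta)\ge\theta-\ln u+1-\kappa$ for all $\theta$. Optimising $u$ in (\ref{budget}) shows that, whenever $\alpha>\alpha_1/\kappa$,
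\[
 k(\alpha)=1,\qquad \Sigma(\alpha)\ge\ln[em(\alpha-\alpha_1/\kappa)]-\kappa .
\]
The choice $\kappa=\sqrt{\alpha_1/\alpha}$ gives (\ref{lower}) and $\alpha_s\le\alpha_1$. Finally, $k(\alpha)=1$ forces $\alpha\ge1$ and, by Lemma 6, $0\le\Sigma\le\ln(e\alpha m)$. This gives the lower bound on $\alpha_s$.
\end{proof}

Since $\Phi\ge0$, the function $P$ is non-decreasing in $\alpha$. So $k=1$ on all of $(\alpha_s,\infty)$. By (\ref{P}) and (\ref{defs}), $\Sigma$ is an infimum of non-decreasing affine functions of $\alpha$. On $(\alpha_s,\infty)$ it is therefore concave and non-decreasing. It is also finite and non-negative there by Lemma 6, and unbounded by (\ref{lower}). It follows that $\Sigma$ is continuous, strictly increasing and positive on this interval, as stated in Theorem 1.

\subsection{Storing additional patterns}

We keep a small fraction of the patterns in reserve and reveal them one by one. Adding constraints singly to a well-spread family of solutions is a known device for the Ising perceptron \cite{Ta,NS}. Here it serves first to remove the remaining continuous degrees of freedom, and then to go beyond them.

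\begin{lemma}
Let $0<\alpha'<\alpha$ and $0<\delta<\Sigma_0$, and let $\tau$ be small enough. Suppose that w.h.p.\ the first $\lfloor\alpha'N\rfloor$ patterns contain at least $e^{N\Sigma_0}$ regular sets of size at least $(1-7\tau)N$. Then, for any $0<\epsilon_N\to0$, w.h.p.
\[
 {\cal N}_N\ge e^{N(\Sigma_0-\delta)},\qquad
 \tK_N(\epsilon_N)\ge N-1+\Big\lfloor\frac{N(\Sigma_0-\delta)}{\ln(1/\epsilon_N)}\Big\rfloor .
\]
How small $\tau$ must be depends on the law of $b$ only through an upper bound on the median of $|b|$.
\end{lemma}

\begin{proof}
\emph{Step 1: a separated family.} This step uses only the first $\lfloor\alpha'N\rfloor$ patterns. We claim that there is $d\in(0,1/10)$ for which the following holds w.h.p. Every $y$ with $1/2\le|y|\le1$ lies within distance $7d$ of the solution spaces of at most $e^{\delta N/4}$ sets $T$ with $|T|\ge(1-d)N$.

To see this, fix a small $\rho$ and take $t=t(\rho,\alpha')$ from Lemma 1(v). By that lemma, the set $A=\{\mu:|\xi^\mu\cdot y-b_\mu|\le t/2\}$ has fewer than $(1+\rho)N$ elements. A set $T$ as above has $|X_Ty-b_T|\le7dL\sqrt N$. Hence $|T\setminus A|\le196\,d^2L^2N/t^2\le\rho N$ for small $d\le\rho$, and then $|A\setminus T|\le3\rho N$. So $T$ differs from $A$ in at most $4\rho N$ patterns. For small $\rho$ this proves the claim.

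Let $7\tau\le d$. At the cost of a factor $N$, we may assume that the given regular sets have a common size $N-n_0$, with $3\le n_0\le7\tau N$. In the solution space of each, choose a point of norm $1-\tau^6/2$; this is possible by regularity. By the claim, greedy selection gives at least $e^{N(\Sigma_0-\delta/4)}/(2N)$ of these points $y_i$, with sets $T_i$, such that $|y_i\pm y_{i'}|>7d$ for $i\ne i'$.

Below, each point moves by at most $2d$ in total and keeps its norm in $[1-d,1]$. So $|y_i\pm y_{i'}|>3d$ at all times. This implies that the sine of the angle between any two points is at least $d$.

\emph{Step 2: one new pattern.} Suppose that $M$ points are left, and let $t\le1$ satisfy $Mt\ge1$. For a new pattern $(\xi,b)$ put $e_i=b-\xi\cdot y_i$. There is a constant $c_0\in(0,1)$, depending only on a bound for the median of $|b|$, such that $\Pr(|e_i|\le t)\ge2c_0t$.

Let $A_i\subset\{|e_i|\le t\}$ be events with $\Pr(A_i)\ge c_0t$, and let $Y$ be the number of them that occur. Bounding the Gaussian densities gives $\Pr(A_i)\le2t$ and $\Pr(A_i\cap A_{i'})\le3t^2/d$ for $i\ne i'$. Hence $\E Y^2\le5M^2t^2/d$. By the Paley--Zygmund inequality,
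\begin{equation}\label{PZ}
 \Pr(Y\ge c_0Mt/2)\ge c_0^2d/20 .
\end{equation}
If $Y\ge c_0Mt/2$, we call the pattern \emph{useful} and keep only the points for which $A_i$ occurred. Otherwise we ignore the pattern and try the next one.

\emph{Step 3: exact completion.} Suppose that the current sets have size $N-n$, with $2\le n\le n_0$. Let $\Pi_i$ be the projection onto $\ker X_{T_i}$. In Step 2 take
\[
 t=t_n=\frac{\tau^6}8\sqrt{\frac n{n_0}},\qquad
 A_i=\{|e_i|\le t_n,\ |\Pi_i\xi|^2\ge n/10\}.
\]
The component of $\xi$ in $\ker X_{T_i}\cap y_i^\perp$ is independent of $e_i$, and $\Pr(\chi^2_{n-1}\ge n/10)\ge1/2$. So $\Pr(A_i)\ge c_0t_n$, as required.

When a useful pattern appears, add it to each surviving $T_i$, and replace $y_i$ by
\[
 y_i+e_i\,\Pi_i\xi/|\Pi_i\xi|^2 .
\]
The new point solves all equations of the enlarged set. Successive displacements are orthogonal, so their total length is at most $(\sum_n10t_n^2/n)^{1/2}<\tau^6/2$. The norms thus stay in $[1-\tau^6,1]$.

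After $n_0-1$ useful patterns the sets have size $N-1$. Each solution space is then a line through $y_i$. It meets the unit sphere within distance $\sqrt{1-|y_i|^2}\le\sqrt2\,\tau^3$ of $y_i$, and we move $y_i$ there. The total displacement is less than $2d$.

The surviving fraction of points is at least
\[
 \prod_{n=2}^{n_0}\frac{c_0t_n}2\ge\Big(\frac{c_0\tau^6}{16\sqrt e}\Big)^{n_0}\ge e^{-\omega N}.
\]
For small $\tau$ we are left with $M_1\ge e^{N(\Sigma_0-\delta/2)}$ distinct sets, each stored exactly. The condition $Mt_n\ge1$ held throughout.

\emph{Step 4: using the tolerance.} The points now stay fixed. Apply Step 2 with $t=\epsilon_N$ and $A_i=\{|e_i|\le\epsilon_N\}$, until $j=\lfloor N(\Sigma_0-\delta)/\ln(1/\epsilon_N)\rfloor$ further useful patterns have appeared. Since $j=o(N)$,
\[
 M_1(c_0\epsilon_N/2)^j\ge e^{N\delta/2-o(N)}\ge1 .
\]
So $M\epsilon_N\ge1$ before each of these steps, and at least one point survives them all. That point stores $N-1+j$ patterns.

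Steps 3 and 4 need at most $8\tau N$ useful patterns. By (\ref{PZ}), each reserved pattern is useful with conditional probability at least $c_0^2d/20$. The reserve therefore suffices w.h.p.\ if $8\tau<(\alpha-\alpha')c_0^2d/20$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem 1(b) and (c)]
Let $\alpha>\alpha_s$, and write $\Sigma=\Sigma(\alpha)$ and $\ell=\ln(1/\epsilon_N)$. We may assume $\delta<\Sigma$.

\emph{Lower bounds.} By continuity, choose $\alpha'\in(\alpha_s,\alpha)$ with $\Sigma(\alpha')>\Sigma-\delta/4$. For small $\tau$, Lemma 6 at loading $\alpha'$ gives the hypothesis of Lemma 7 with $\Sigma_0=\Sigma-\delta/2$. That lemma, with $\delta/2$ in place of $\delta$, gives ${\cal N}_N\ge e^{N(\Sigma-\delta)}$ and the left inequality in (\ref{law}) for $\tK_N$. In particular $K_N(0)=N-1$ w.h.p.

\emph{Upper bounds.} Fix $\theta\ge0$ with $P(\theta)-\theta\le\Sigma+\delta/4$. By Lemma 3, each exactly stored set of size $N-1$ contains a regular set of size at least $(1-7\tau)N$. Each regular set arises at most $e^{\omega N}$ times. Lemma 4(i) then gives
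\[
 Z_0(\theta)\ge{\cal N}_N\,e^{N[(1-7\tau)\theta-\omega]} .
\]
By Lemma 2(iii), for small $\tau$ we have ${\cal N}_N\le e^{N(\Sigma+\delta)}$ w.h.p. This proves (b).

Next put $j=\lfloor N(\Sigma+\delta)/\ell\rfloor+1=o(N)$ and $\eta=\epsilon_N/\tau$. If $\tK_N(\epsilon_N)\ge N-1+j$, then Lemma 4(iii) gives
\[
 \ln Z_\eta(\theta)\ge\theta(N-1)+j\ln(1/\eta)-\omega N
 \ge N\big(\theta+\Sigma+\delta-\omega-o(1)\big).
\]
By Lemma 2(iii), the left side is w.h.p.\ at most $N(\theta+\Sigma+\delta/2)$. For small $\tau$ the two bounds are incompatible. This proves the right inequality in (\ref{law}) for $\tK_N$.

\emph{Return to the output windows.} Let $R$ be the number of patterns that violate (\ref{W}) at $\epsilon=\epsilon_N$. Then
\[
 \tK_N(\epsilon_N^{1+\rho})-R\le K_N(\epsilon_N)\le\tK_N(\epsilon_N^{1-\rho})+R .
\]
Since $\E R=o(N/\ell)$, the integer $R$ is w.h.p.\ at most $\delta N/\ell$. As $\rho$ and $\delta$ are arbitrary, parts (a) and (c) pass from $\tK_N$ to $K_N$.
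\end{proof}

\begin{proof}[Proof of Theorem 2(b)]
Fix $1<\alpha'<\alpha$ and $0<\delta<\Sigma_0<H(\alpha')$. As $\gamma\to\infty$, $\langle b^2\rangle\to0$. So a single small $\tau$ works in Lemma 7 for all large $\gamma$. Take $\tau$ so small that, in addition, the first $\lfloor\alpha'N\rfloor$ patterns have more than $2e^{N\Sigma_0}$ subsets of size $\lfloor(1-\tau)N\rfloor$ for large $N$.

Once $\langle b^2\rangle\le\tau/4$, equation (\ref{chi}) shows that a fixed subset of this size is regular w.h.p. By Markov's inequality, w.h.p.\ at least half of these subsets are regular. Lemma 7 gives ${\cal N}_N\ge e^{N(\Sigma_0-\delta)}$ w.h.p., and so $k(\alpha)=1$ by Theorem 1(a).

Since $\alpha>1$ was arbitrary, $\alpha_s\to1$. Theorem 1(b) then gives $\Sigma(\alpha)\ge\Sigma_0-\delta$ for large $\gamma$, and $\Sigma_0-\delta$ can be taken arbitrarily close to $H(\alpha)$. The matching upper bound is in Theorem 2(a).
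\end{proof}

\end{document}
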